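\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{qst}[theorem]{Question}
\newtheorem*{theorem-x}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cont}[theorem]{Context}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\univ}{\operatorname{univ}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
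\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title[Nonexistence of universal triangle-free graphs]{Nonexistence of universal triangle-free graphs and the place of $SOP_3$ in the universality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah showed that a universal graph may exist in a cardinal $\lambda$ with $\kappa^+<\lambda<2^\kappa$, while theories with $SOP_4$ or the olive property have no universal model in such a regular $\lambda$. He asked whether $SOP_3$ suffices for nonexistence. The basic undecided example was the class of triangle-free graphs. We prove in ZFC that there is no universal triangle-free graph in $\lambda$ when $\lambda$ is a double successor and $\kappa^{+3}\le\lambda<2^\kappa$. For instance, there is none in $\aleph_3$ if $2^{\aleph_0}>\aleph_3$. This leads to a complete answer for free amalgamation classes defined by forbidden weak substructures, where the dividing line is simplicity. We also show that, consistently, there is a universal graph in $\lambda$ while no theory with $SOP_3$ has a universal model there. The method resembles the analysis of amalgamation by algebras on $\lambda$ which Malliaris and Shelah introduced for Keisler's order.
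\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A member of a class of structures is \emph{universal in $\lambda$} if it has cardinality $\lambda$ and every member of that cardinality embeds into it. Under GCH every countable complete theory has a universal model in every uncountable cardinal. Differences between theories appear when $\lambda<2^\kappa$ for some $\kappa<\lambda$, and Shelah has proposed to use these differences to classify unstable theories. See D\v zamonja \cite{Dz} for a survey. Since universal models are easily destroyed by forcing, the problem is to tell the classes which \emph{can} have a universal member in such a $\lambda$ from those which provably cannot.

Graphs are of the first kind. Shelah \cite{Sh175a} forced a universal graph in $\lambda$ with $\kappa=\kappa^{<\kappa}<\lambda<2^\kappa$, where $\lambda$ may be far above $\kappa$; see also Mekler \cite{Me} for other classes in $\aleph_1$. Linear orders are of the second kind. Kojman and Shelah \cite{KS} proved that if $\kappa,\lambda$ are regular and $\kappa^+<\lambda<2^\kappa$, then no countable theory with the strict order property has a universal model in $\lambda$. Shelah extended this to $SOP_4$ \cite{Sh500} and to the olive property \cite{Sh1029}. He then asked for the best sufficient condition, and specifically whether $SOP_3$ suffices when $\kappa=\kappa^{<\kappa}\ll\lambda<2^\kappa$ \cite[Questions 0.1 and 0.6]{Sh1029}.

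The standard theory with $SOP_3$ and without $SOP_4$ is that of the generic triangle-free graph. The evidence so far placed it with the graphs. D\v zamonja and Shelah \cite{DS}, continuing \cite{Sh457}, proved that for $\kappa=\kappa^{<\kappa}$ it is consistent that $2^\kappa$ is large and that $\kappa^{++}$ triangle-free graphs of size $\kappa^+$ are jointly universal. On the negative side, Kojman \cite{Ko} obtained nonexistence for $K_n$-free graphs from special assumptions on the continuum function. There are also nonexistence theorems for parametrized equivalence relations under further set-theoretic hypotheses \cite{Sh457}, \cite{Sh1164}. To our knowledge it was open whether Shelah's theorem on graphs extends to triangle-free graphs when $\kappa\ll\lambda$.

We show that it does not, by an argument with a parallel in another classification problem. In their work on Keisler's order, Malliaris and Shelah \cite{MS} record the dependencies in a model of size $\lambda$ by an algebra on $\lambda$. They then measure the difficulty of amalgamation by the distance between $\lambda$ and a smaller cardinal, which governs how closed sets can intersect. We attach a similar algebra to embeddings into a universal model.

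\subsection{Results}
The ZFC results concern the following cardinals.

\begin{defn}\label{d:spread}
A triple $(\lambda,\nu,\kappa)$ of infinite cardinals is \emph{spread} when:
\begin{enumerate}[label=(\alph*)]
\item $\kappa<\nu$ and $\nu^+<\lambda<2^\kappa$;
\item $\cf([\lambda]^{\nu},\subseteq)=\lambda$.
\end{enumerate}
\end{defn}

Clause (b) is automatic if $\lambda=\nu^{++}$. So every double successor $\lambda$ with $\kappa^{+3}\le\lambda<2^\kappa$ is covered. If $0^\sharp$ does not exist, then by the covering lemma every regular $\lambda$ in this interval is covered, with $\nu=\kappa^+$.

Write $\univ(\lambda,\cK)$ for the least size of a jointly universal family in $\lambda$.

\begin{theorem-x}[Conclusion \ref{c:triangle} below]
If $(\lambda,\nu,\kappa)$ is spread and $3\le n<\omega$, then every jointly universal family of $K_n$-free graphs in $\lambda$ has at least $2^\kappa$ members. In particular there is no universal one.
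\end{theorem-x}

The same bound holds for every complete theory with the \emph{disjointness property} of \ref{d:dp}. Among the \emph{free classes} of \ref{d:free}, which are given by forbidding finite structures in which any two points are related, we obtain the exact dividing line.

\begin{theorem-x}[Dichotomy, Theorem \ref{t:dichotomy} below]
Let $\cK=\Forb(\cF)$ be a free class. If some member of $\cF$ has three points which lie in no common related tuple, then $\univ(\lambda,\cK)\ge2^\kappa$ for all spread $(\lambda,\nu,\kappa)$. Otherwise, for regular $\kappa$ and $\lambda>\kappa^+$, it is consistent that $\lambda<2^\kappa$ and $\cK$ has a universal member in $\lambda$.
\end{theorem-x}

The third result concerns all theories with $SOP_3$.

\begin{theorem-x}[Theorem \ref{t:sop} below]
Assume GCH, and let $\kappa,\lambda,\theta$ be regular with $\kappa^+<\lambda<\theta$. In some cofinality preserving extension, $\kappa^{<\kappa}=\kappa$, $2^\kappa=\theta$, there is a universal graph in $\lambda$, and no complete theory of size at most $\lambda$ with $SOP_3$ has a universal model in $\lambda$.
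\end{theorem-x}

So at spread cardinals Shelah's question has a positive answer in ZFC for free classes. For arbitrary theories it has a positive answer in a model where graphs do have a universal member. We do not prove it in ZFC for arbitrary theories with $SOP_3$; see \ref{disc:rest}.

\subsection{Introduction for set theorists}
The main ZFC argument, Theorem \ref{t:comb}, uses no model theory. It says that fewer than $2^\kappa$ subsets of $\lambda$ cannot reproduce the disjointness relation of every family of $\lambda$ sets of size $\le\kappa$. As in \cite{KS}, we code an arbitrary $A\subseteq\kappa$ into a structure and decode it from a single element of the target. There the decoding uses a chain of closed sets, supplied by club guessing. Here it uses $\kappa$ mutually free sets. The work lies in guessing these in advance, which we do by a stabilization argument modelled on Shelah's proof of club guessing. Sections \ref{s:trees} and \ref{s:exist} use the Baire category theorem at $\kappa^+$ and a $\kappa^+$-c.c.\ forcing.

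\section{Overview and preparation}

\subsection{Overview}
In \cite[\S\S3--4]{MS}, a type over a model of size $\lambda$ is presented together with an algebra on $\lambda$ whose closed sets contain the bases for nonforking. When $\lambda=\mu^+$, the closed sets fall into $\mu$ classes such that any two in a class meet in an initial segment. This ``treeness'' hides all failures of higher amalgamation. When $\lambda$ is further from $\mu$ the algebra has free sets, and the sequel \cite{MS2} uses these to make the failures visible.

Now suppose that a triangle-free graph $G$ is embedded in a triangle-free graph $U$. The neighbours in $G$ of any $v\in U$ form an independent set. We arrange that certain vertices of $G$ stand for small subsets of $\lambda$, and that disjoint subsets are joined by an edge. Then $v$ determines an intersecting family of small sets, so there is one small set $\cl(v)$ meeting all its members. This function $\cl$ is our algebra. Over a free set for it, the vertices outside $G$ cannot imitate those inside $G$, and so $U$ must display whatever subset of $\kappa$ was coded in $G$.

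\subsection{Why a gap of three?}
A free set depends on the embedding, but we need to name it before choosing $G$. We therefore make $\nu>\kappa$ successive attempts, and show that one of them succeeds. Combining the attempts gives closures of size $\nu$, and a free set for these requires $\lambda\ge\nu^{++}$. Some gap is necessary, since by \cite{DS} our bound consistently fails at $\lambda=\kappa^+$.

\subsection{Structure of the paper}
In \S\ref{s:rep} we define representations of set systems and obtain them from universal families. In \S\ref{s:comb} we find a set system with no representation. In \S\ref{s:trees} we treat $SOP_2$ over a suitable inner model. In \S\ref{s:exist} we force universal structures. The main theorems are in \S\ref{s:main}, and \S\ref{s:q} lists some questions.

\subsection{Basic definitions}

\begin{conv}
For a class $\cK$, $\univ(\lambda,\cK)$ is the least size of a family of members of cardinality $\lambda$ such that every member of cardinality $\le\lambda$ embeds into one of them. For a complete theory $T$ with infinite models and $|T|\le\lambda$, define $\univ(\lambda,T)$ in the same way using elementary embeddings. In a formula $\vp(x,y)$, both $x$ and $y$ may be finite tuples.
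\end{conv}

\begin{defn}\label{d:free}
Fix a finite relational language. Some of its symbols may be required to be symmetric and irreflexive; all constructions below respect this.
\begin{enumerate}
\item A \emph{related tuple} of a structure is a tuple belonging to one of its relations.
\item A \emph{copy} of $D$ in $M$ is an injective map $D\to M$ preserving each relation, though not necessarily its negation.
\item $D$ is \emph{$m$-linked} if $|D|=1$, or any at most $m$ points of $D$ occur together in a related tuple.
\item $\Forb(\cF)$ is the class of structures containing no copy of a member of $\cF$.
\item A \emph{free class} is a class $\Forb(\cF)$, where $\cF$ is a set of finite nonempty $2$-linked structures, no member of $\cF$ is a single point with empty relations, and no member contains a copy of a member with fewer points.
\end{enumerate}
\end{defn}

The last requirement only removes redundant constraints. A free class is closed under adding isolated points. It is also closed under free amalgamation, because a copy of a $2$-linked structure in a free amalgam lies in one of the factors.

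For $n\ge3$ the graph $K_n$ is $2$-linked and not $3$-linked. For $n>k\ge3$ the complete $k$-uniform hypergraph on $n$ points is $3$-linked; forbidding it gives the simple theories discussed in \cite{MS}. In general, $3$-linkedness of the constraints is Conant's criterion for simplicity of the generic structure \cite{Co}. We use this only to interpret the results.

\begin{defn}
$T$ has $SOP_2$ if there are $\vp(x,y)$ and $\langle c_\eta:\eta\in{}^{<\omega}2\rangle$ such that the formulas $\vp(x,c_\eta)$ along any branch are consistent, and any two at incomparable nodes are inconsistent.
\end{defn}

By compactness, any tree can then replace ${}^{<\omega}2$. All we need about $SOP_3$ is that it implies $SOP_2$ \cite{DS2}. The converse is a recent theorem of Chernikov \cite{Ch}.

\begin{fact}[Hajnal \cite{Ha}]\label{f:hajnal}
If $\nu$ is infinite, $\nu^+<\lambda$ and $H:\lambda\to[\lambda]^{\le\nu}$, then there is $J\subseteq\lambda$ of size $\lambda$ such that $\xi\notin H(\xi')$ for all distinct $\xi,\xi'\in J$.
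\end{fact}

\begin{fact}[Baumgartner {\cite[\S6]{Ba}}]\label{f:baum}
Assume GCH, and let $\sigma\le\lambda<\theta$ be regular. There is a ${<}\sigma$-closed, cofinality preserving forcing after which $2^\lambda=\theta$ and there are $\theta$ subsets of $\lambda$, each of size $\lambda$, whose pairwise intersections have size $<\sigma$.
\end{fact}

\section{Definition of ``representation''}\label{s:rep}

In this section $\kappa<\lambda<2^\kappa$ are infinite cardinals.

\begin{defn}\label{d:rep}
A \emph{set system} is a family $\cP$ of at most $\lambda$ nonempty subsets of $\lambda$, each of size $\le\kappa$. Let $\cX$ be a family of subsets of $\lambda$. A \emph{representation} of $\cP$ in $\cX$ consists of a function $g:\lambda\to\lambda$ and sets $X_P\in\cX$, for $P\in\cP$, such that:
\begin{enumerate}[label=(\alph*)]
\item $g[P]\subseteq X_P$;
\item no $v<\lambda$ belongs to $X_P$ for infinitely many pairwise disjoint $P\in\cP$.
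\end{enumerate}
\end{defn}

\begin{obs}[The algebra of a representation]\label{o:cl}
For each representation there is $\cl:\lambda\to[\lambda]^{\le\kappa}$ such that for all $P\in\cP$ and $v<\lambda$,
\[ v\in X_P\implies P\cap\cl(v)\ne\emptyset. \]
\end{obs}

\begin{proof}
Let $\cl(v)$ be the union of a maximal pairwise disjoint subfamily of $\{P\in\cP:v\in X_P\}$. This subfamily is finite by (b).
\end{proof}

For $N\subseteq\lambda$ we write $\cl(N)=\bigcup_{v\in N}\cl(v)$.

\begin{defn}\label{d:dp}
A complete theory $T$ has the \emph{disjointness property} if there are $\vp(x,y)$ and $n<\omega$ as follows. For every finite set $I$, some model of $T$ contains tuples $b_\xi$ for $\xi\in I$, and $a_P$ for nonempty $P\subseteq I$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\vp(b_\xi,a_P)$ holds whenever $\xi\in P$;
\item $\{\vp(x,a_{P_i}):i<n\}$ is inconsistent whenever $P_0,\dots,P_{n-1}$ are pairwise disjoint.
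\end{enumerate}
\end{defn}

Bailetti's property $PM^{(2)}$ \cite{Bai1} asks that one formula exhibit all finite positive patterns whose inconsistencies are between pairs. It gives \ref{d:dp} with $n=2$.

\begin{claim}\label{c:theory}
Suppose $T$ has the disjointness property, $|T|\le\lambda$, and $\univ(\lambda,T)<2^\kappa$. Then there is $\cX$ with $|\cX|<2^\kappa$ in which every set system has a representation.
\end{claim}

\begin{proof}
Fix a jointly universal family of size $<2^\kappa$. For each member $U$, identify the tuples from $U$ of the length of $x$ with the ordinals below $\lambda$. Let $\cX$ consist of all the sets $\vp(U,u)$, for $u$ a tuple from $U$.

Given $\cP$, compactness yields a model of size $\lambda$ with tuples $b_\xi$ $(\xi<\lambda)$ and $a_P$ $(P\in\cP)$ satisfying \ref{d:dp}(a),(b). Let $j$ embed it elementarily into some $U$ in the family. Put $g(\xi)=j(b_\xi)$ and $X_P=\vp(U,j(a_P))$.
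\end{proof}

\begin{claim}\label{c:class}
Suppose $\cK=\Forb(\cF)$ is a free class, some $D\in\cF$ is not $3$-linked, and $\univ(\lambda,\cK)<2^\kappa$. Then the conclusion of $\ref{c:theory}$ holds. This remains true if universality is defined using copies in place of embeddings.
\end{claim}

\begin{proof}
Choose distinct $x,y,z\in D$ which lie in no common related tuple, and let $C=D\setminus\{x,y,z\}$. For the triangle, $C$ is empty.

Given a set system $\cP$, define a structure $G$ on
\[ C\cup\{x_\xi:\xi<\lambda\}\cup\{y_P,z_P:P\in\cP\}. \]
Let $\pi:G\to D$ erase the subscripts. Call the following pairs \emph{allowed}:
\begin{itemize}
\item all pairs meeting $C$;
\item $\{x_\xi,y_P\}$ and $\{x_\xi,z_P\}$, when $\xi\in P$;
\item $\{y_P,z_Q\}$, when $P\cap Q=\emptyset$.
\end{itemize}
A tuple satisfies a relation in $G$ iff its image under $\pi$ satisfies it in $D$ and any two distinct entries form an allowed pair.

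We check that $G\in\cK$. In a copy of some $D'\in\cF$ in $G$, all pairs are allowed. So $\pi$ is injective on it. It cannot contain all of $x_\xi,y_P,z_Q$, as that would give $\xi\in P\cap Q=\emptyset$. Hence $D$ contains a copy of $D'$ and $|D'|<|D|$, contrary to \ref{d:free}(5).

Take the members of a jointly universal family of size $<2^\kappa$ to have universe $\lambda$. Let $\cX$ consist of all sets definable with parameters in one of them. Let $j$ be a copy of $G$ in a member $U$. Put $g(\xi)=j(x_\xi)$. Let $X_P$ be the set of $v\in U\setminus j[C\cup\{y_P,z_P\}]$ such that the map
\[ (j\rstr C)\cup\{x\mapsto v,\ y\mapsto j(y_P),\ z\mapsto j(z_P)\} \]
preserves all related tuples of $D$ in which $x$ occurs. Then $X_P\in\cX$. Each such tuple omits $y$ or $z$, so $g[P]\subseteq X_P$.

Finally, suppose $P\cap Q=\emptyset$ and $v\in X_P\cap X_Q$. Consider the injective map
\[ (j\rstr C)\cup\{x\mapsto v,\ y\mapsto j(y_P),\ z\mapsto j(z_Q)\}. \]
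It preserves the related tuples omitting $x$, because $\{y_P,z_Q\}$ is allowed. It preserves those containing $x$ and omitting $z$, because $v\in X_P$. It preserves those containing $x$ and omitting $y$, because $v\in X_Q$. So it is a copy of $D$ in $U$, which is impossible. Thus disjoint members of $\cP$ receive disjoint sets.
\end{proof}

\section{Proof that some set system has no representation}\label{s:comb}

\begin{theorem}\label{t:comb}
Let $(\lambda,\nu,\kappa)$ be spread, and let $\cX$ be a family of fewer than $2^\kappa$ subsets of $\lambda$. Then some set system has no representation in $\cX$.
\end{theorem}

\begin{proof}
Suppose that every set system has one.

\medskip
\noindent\emph{Step 1: Probes.}
Fix a cofinal $\cN\subseteq[\lambda]^\nu$ of size $\lambda$. A \emph{probe} is an element $(\xi,N)$ of $\Omega=\lambda\times\cN$. As $|\Omega|=\lambda$, there is also a cofinal subset of $[\Omega]^\nu$ of size $\lambda$. Write each of its members as the union of an increasing sequence of $\cf(\nu)$ sets of size $<\nu$, and let $\cZ$ collect all these sets. Then $|\cZ|\le\lambda$, each $Z\in\cZ$ has size $<\nu$, and
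\begin{equation}\label{e:meet}
\text{every set of $\nu$ probes has at least $\kappa$ elements in some }Z\in\cZ.
\end{equation}
Indeed, an increasing union of sets of size $<\kappa$ has size at most $\kappa$, and $\kappa<\nu$.

\medskip
\noindent\emph{Step 2: The attempts.}
By induction on $\alpha<\nu$ we choose a set system $\cP_\alpha$, a representation $g_\alpha$, $\langle X^\alpha_P:P\in\cP_\alpha\rangle$ of it in $\cX$, and a function $\cl_\alpha$ as in \ref{o:cl}. Once these are chosen, say that probes $(\xi,N)$ and $(\xi',N')$ are \emph{$\alpha$-free} if
\[ g_\alpha(\xi)\in N,\qquad g_\alpha(\xi')\in N',\qquad \xi\notin\cl_\alpha(N'),\qquad \xi'\notin\cl_\alpha(N). \]

At stage $\alpha$, let $E_\alpha\subseteq[\Omega]^2$ be the set of pairs which are $\beta$-free for every $\beta<\alpha$. Call $Z\in\cZ$ \emph{active at $\alpha$} if it contains $\kappa$ distinct probes, any two of which form a pair in $E_\alpha$. For each active $Z$ choose such probes
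\[ \langle(\xi^{\alpha,Z}_i,N^{\alpha,Z}_i):i<\kappa\rangle. \]
Since $\lambda\cdot|\cX|<2^\kappa$, there is a nonempty $A_\alpha\subseteq\kappa$ such that
\begin{equation}\label{e:new}
A_\alpha\ne\{i<\kappa:X\cap N^{\alpha,Z}_i\ne\emptyset\}\quad\text{for all }X\in\cX\text{ and all active }Z.
\end{equation}
Put
\[ P^{\alpha,Z}=\{\xi^{\alpha,Z}_i:i\in A_\alpha\},\qquad \cP_\alpha=\{P^{\alpha,Z}:Z\text{ active at }\alpha\}. \]
This is a set system. Choose a representation of it, and then $\cl_\alpha$. This completes the induction.

\medskip
\noindent\emph{Step 3: Some $Z$ is always active.}
For each $\xi<\lambda$ choose $N_\xi\in\cN$ containing $\{g_\alpha(\xi):\alpha<\nu\}$, and let
\[ H(\xi)=\bigcup_{\alpha<\nu}\cl_\alpha(N_\xi). \]
Then $|H(\xi)|\le\nu$. Let $J$ be given by Fact \ref{f:hajnal}. Any two of the probes $(\xi,N_\xi)$ with $\xi\in J$ are $\alpha$-free for all $\alpha<\nu$. By (\ref{e:meet}), some $Z\in\cZ$ contains $\kappa$ of these probes. This $Z$ is active at every $\alpha<\nu$.

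\medskip
\noindent\emph{Step 4: Some attempt succeeds.}
The sets $E_\alpha\cap[Z]^2$ decrease with $\alpha<\nu$, and $|[Z]^2|<\nu$. So for some $\alpha<\nu$,
\[ E_\alpha\cap[Z]^2=E_{\alpha+1}\cap[Z]^2. \]
Let $(\xi_i,N_i)$, for $i<\kappa$, be the probes chosen from $Z$ at this stage. Their pairs lie in $E_\alpha$, hence in $E_{\alpha+1}$. So they are pairwise $\alpha$-free. Let $P=P^{\alpha,Z}$ and $X=X^\alpha_P$.

If $i\in A_\alpha$, then $\xi_i\in P$, so $g_\alpha(\xi_i)\in X\cap N_i$.

Conversely, suppose $v\in X\cap N_i$. By \ref{o:cl}, $P$ meets $\cl_\alpha(v)$, so $\xi_k\in\cl_\alpha(N_i)$ for some $k\in A_\alpha$. Freeness gives $k=i$, so $i\in A_\alpha$.

Thus $A_\alpha=\{i<\kappa:X\cap N_i\ne\emptyset\}$, contradicting (\ref{e:new}).
\end{proof}

\section{Trees over an inner model}\label{s:trees}

$SOP_2$ only supplies formulas indexed by a tree, and the set systems of \S\ref{s:comb} need not have that shape. In this section we code subsets of $\kappa$ into trees, at the cost of a hypothesis on the universe. Let $\sigma=\kappa^+$.

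\begin{defn}\label{d:thick}
A subset of ${}^\sigma\sigma$ is \emph{dense above} $s\in{}^{<\sigma}\sigma$ if every extension of $s$ in ${}^{<\sigma}\sigma$ is an initial segment of one of its members. Call $Y\subseteq{}^\sigma\sigma$ \emph{thick} if, whenever $Y=\bigcup_{\xi<\sigma}Y_\xi$ and $t\in{}^{<\sigma}\sigma$, some $Y_\xi$ is dense above some $s\supseteq t$.
\end{defn}

In other words, $Y$ is nowhere meager. The next observation is standard.

\begin{obs}\label{o:thick}
Assume $2^\kappa=\sigma$, and add $\sigma^+$ Cohen functions from $\sigma$ to $\sigma$ by conditions of size $\le\kappa$. The set $Y$ of these functions is thick in the extension.
\end{obs}

\begin{proof}
The forcing is ${<}\sigma$-closed and $\sigma^+$-c.c. Suppose $\langle Y_\xi:\xi<\sigma\rangle$ and $t$ form a counterexample. Then for each $\xi$, every extension of $t$ has a further extension in
\[ D_\xi=\{s\in{}^{<\sigma}\sigma:\text{no member of $Y_\xi$ extends }s\}. \]
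The sequence $\langle D_\xi:\xi<\sigma\rangle$ is coded by a subset of $\sigma$, so it is added by $\sigma$ of the coordinates. One of the remaining functions $y$ extends $t$. By genericity $y$ has an initial segment in every $D_\xi$, so it belongs to no $Y_\xi$, a contradiction.
\end{proof}

\begin{cont}\label{c:inner}
The universe is a cardinal preserving extension of a model $W$ by a $\sigma$-c.c.\ forcing, and $\lambda<2^\kappa$. In $W$ we have $2^\kappa=\sigma$, $\lambda^\kappa=\lambda$, and a thick set $Y$ with $|Y|\le\lambda$.
\end{cont}

\begin{lemma}\label{l:tree}
In Context $\ref{c:inner}$, if $T$ is complete, has $SOP_2$ and $|T|\le\lambda$, then $\univ(\lambda,T)\ge2^\kappa$.
\end{lemma}

\begin{proof}
Let $\vp(x,y)$ witness $SOP_2$, and fix a jointly universal family. In each member, identify the tuples of the length of $x$ with the ordinals below $\lambda$. We show that every $A\subseteq\kappa$ has the form
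\begin{equation}\label{e:decode}
A=\{k<\kappa:\vp(U,u)\cap N_k\ne\emptyset\},
\end{equation}
where $U$ is in the family, $u$ is a tuple from $U$, and $\langle N_k:k<\kappa\rangle\in W$ is a sequence from $[\lambda]^{\le\kappa}$. There are only $\lambda$ such sequences, so this suffices.

Fix in $W$ a labelling $\ell:\sigma\to\kappa$ which takes each value unboundedly often. Let $A\subseteq\kappa$ be given. For $t\in{}^{\le\sigma}\sigma$, let $t^A$ be obtained from $t$ by changing $t(\beta)$ to $0$ whenever $\ell(\beta)\in A$. The set $\{t^A:t\in{}^{<\sigma}\sigma\cap W\}$ is a tree of size $\sigma$. So some model of $T$ of size $\lambda$ contains tuples $c_r$ for $r$ in this tree, and $d_y$ for $y\in Y$, such that:
\begin{itemize}
\item $\vp(x,c_r)\wedge\vp(x,c_{r'})$ is inconsistent when $r,r'$ are incomparable;
\item $\vp(d_y,c_r)$ holds when $r\subseteq y^A$.
\end{itemize}
We may take this model to be a member $U$ of the family.

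For $v<\lambda$, the nodes $r$ with $U\models\vp(v,c_r)$ form a chain. Let $z_v$ be its union, a partial function from $\sigma$ to $\sigma$. By the chain condition there are functions $N:Y\to[\lambda]^{\le\kappa}$ and $e:\lambda\times\sigma\to\sigma$ in $W$ such that $d_y\in N(y)$, and $z_v(\beta)<e(v,\beta)$ whenever $z_v(\beta)$ is defined. Put
\[ h(y,\beta)=\sup\{e(v,\beta):v\in N(y)\}<\sigma. \]

Work in $W$. We build an increasing continuous sequence $\langle t_k:k\le\kappa\rangle$ in ${}^{<\sigma}\sigma$, starting with $t_0=\emptyset$. Given $t_k$, choose $\beta_k\ge\dom(t_k)$ with $\ell(\beta_k)=k$. By thickness there are $s_k\supseteq t_k$ and $\xi_k<\sigma$ such that
\[ \{y\in Y:h(y,\beta_k)=\xi_k\}\text{ is dense above }s_k. \]
Lengthening $s_k$, assume $\beta_k\in\dom(s_k)$. Let $t_{k+1}$ be $s_k$ with its value at $\beta_k$ changed to $\xi_k$.

Let $t=t_\kappa$. For each $k$, restoring the value $s_k(\beta_k)$ turns $t$ into an extension of $s_k$. So we can choose $y_k\in Y$ such that
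\[ y_k\text{ agrees with $t$ on }\dom(t)\setminus\{\beta_k\},\qquad h(y_k,\beta_k)=\xi_k=t(\beta_k). \]
Let $N_k=N(y_k)$. This sequence belongs to $W$.

Return to the extension, and let $u=c_{t^A}$. If $k\in A$, then $t^A\subseteq y_k^A$, so $d_{y_k}\in\vp(U,u)\cap N_k$. If $k\notin A$ and $v\in\vp(U,u)\cap N_k$, then $t^A\subseteq z_v$, and so
\[ t(\beta_k)=z_v(\beta_k)<e(v,\beta_k)\le h(y_k,\beta_k)=t(\beta_k), \]
which is absurd. This proves (\ref{e:decode}).
\end{proof}

\section{Existence of universal structures}\label{s:exist}

The forcing in this section follows the method of Shelah \cite{Sh175a} and Mekler \cite{Me}: add a generic structure, and embed every other structure into it along almost disjoint sets. We give a full proof, since we need it for all $3$-linked constraints and we need its chain condition over a given ground model.

\begin{cont}\label{c:force}
In this section we assume:
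\begin{enumerate}
\item $\kappa=\kappa^{<\kappa}<\lambda<\theta$ are regular and $\theta^\lambda=\theta$. \emph{Small} means of size $<\kappa$.
\item $\langle B_\gamma:\gamma<\theta\rangle$ are subsets of $\lambda$ of size $\lambda$ with small pairwise intersections.
\item $\cK=\Forb(\cF)$ is a free class and every member of $\cF$ is $3$-linked.
\end{enumerate}
\end{cont}

\begin{defn}\label{d:P}
We define $\bP_\gamma$ by induction on $\gamma\le\theta$. Lemma \ref{l:cc}, which is part of the same induction, shows that $\bP_\gamma$ is $\kappa^+$-c.c. When $\gamma<\theta$ we then choose:
\begin{enumerate}[label=(\alph*)]
\item a $\bP_\gamma$-name $\dot G_\gamma$ for a member of $\cK$ with universe $\lambda$;
\item for each finite nonempty $s\subseteq\lambda$, a maximal antichain $\cA_{\gamma,s}$ of $\bP_\gamma$ whose members decide $\dot G_\gamma\rstr s$;
\item sets $I_\gamma(a)\subseteq B_\gamma$ of order type $\kappa$, for $a<\lambda$. We require that $\min I_\gamma(a)$ lie above $I_\gamma(a')$ for all $a'<a$, and above the height of every statement in every member of $\cA_{\gamma,s}$ for $s\subseteq a+1$.
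\end{enumerate}
Clause (c) is possible by the chain condition and the regularity of $\lambda$.

The \emph{statements} are of three kinds:
\begin{itemize}
\item ``the structure on $s$ is $M$'', for finite nonempty $s\subseteq\lambda$, of \emph{height} $\max s$;
\item ``$f_\zeta(a)=u$'', for $u\in I_\zeta(a)$, of height $u$ and \emph{index} $\zeta$;
\item ``$u\notin\ran f_\zeta$'', for $u<\lambda$, of height $u$ and index $\zeta$. These are called \emph{exclusions}.
\end{itemize}
A condition $p\in\bP_\gamma$ is a small set of statements, with all indices below $\gamma$, such that:
\begin{enumerate}
\item the statements of the first kind list the finite nonempty substructures of a member of $\cK$, whose universe we call $S^p$;
\item for each $\zeta$, those of the second kind define a partial function $f^p_\zeta$ into $S^p$, which obeys the exclusions in $p$;
\item for each $\zeta$ and finite nonempty $s\subseteq\dom f^p_\zeta$, $p$ includes a member of $\cA_{\zeta,s}$, and $f^p_\zeta$ embeds the structure on $s$ decided by this member into $S^p$.
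\end{enumerate}
Larger sets are stronger conditions. Let $\supp(p)$ be the set of indices occurring in $p$. For any set $p$ of statements, let $p\rstr v$ be the set of those of height $<v$. Say that $p$ \emph{decides $\dot G_\zeta$ on} a set $L$ if it includes a member of $\cA_{\zeta,s}$ for each finite nonempty $s\subseteq L$. The structure on $L$ so decided belongs to $\cK$.
\end{defn}

\begin{obs}\label{o:basic}
Let $\zeta<\gamma\le\theta$ and $p\in\bP_\gamma$.
\begin{enumerate}
\item The union of an increasing sequence of conditions of length $<\kappa$ is a condition.
\item Deleting from $p$ the statements of index $\ge\zeta$ leaves a condition of $\bP_\zeta$. If $r\in\bP_\zeta$ extends it, then $r\cup p\in\bP_\gamma$. So $\bP_\zeta$ is a complete suborder of $\bP_\gamma$.
\item $p\rstr v$ is a condition for every $v$.
\item For each $a<\lambda$, some extension $p'$ of $p$ has $a\in\dom f^{p'}_\zeta$.
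\end{enumerate}
\end{obs}

\begin{proof}
(1) and (2) are immediate from the definition. (3) follows from \ref{d:P}(c), since the member of $\cA_{\zeta,s}$ included in $p$ lies below $f^p_\zeta(\max s)$.

For (4), suppose $a\notin\dom f^p_\zeta$. By (1) and (2), extend $p$ to decide $\dot G_\zeta$ on $\dom f^p_\zeta\cup\{a\}$ without adding statements of index $\ge\zeta$. Choose $u\in I_\zeta(a)$ not yet mentioned, and put $f_\zeta(a)=u$. Transfer the decided structure to $\ran f^p_\zeta\cup\{u\}$, and amalgamate it freely with the current structure over $\ran f^p_\zeta$.
\end{proof}

\begin{lemma}\label{l:cc}
Each $\bP_\delta$, $\delta\le\theta$, is $\kappa^+$-c.c.
\end{lemma}

\begin{proof}
Suppose $\kappa^+$ conditions are given. Adding isolated points, assume that for each of them, $S^p$ contains every point mentioned in an exclusion, and
\begin{equation}\label{e:ad}
B_\gamma\cap B_\zeta\subseteq S^p\quad\text{for distinct }\gamma,\zeta\in\supp(p).
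\end{equation}
Apply the $\Delta$-system lemma to the sets $S^p$, $\supp(p)$ and $\{(\gamma,a):a\in\dom f^p_\gamma\}$. As $\kappa^{<\kappa}=\kappa=|I_\gamma(a)|$, we find two of the conditions, $p$ and $q$, such that:
\begin{itemize}
\item their structures agree on $S^p\cap S^q$;
\item each $f_\gamma:=f^p_\gamma\cup f^q_\gamma$ is a function;
\item for $\gamma\in\supp(p)\cap\supp(q)$, the sets $\ran f^p_\gamma$ and $\ran f^q_\gamma$ have the same trace on $S^p\cap S^q$.
\end{itemize}
We show that $p$ and $q$ are compatible. Put $S=S^p\cup S^q$, $\Gamma=\supp(p)\cup\supp(q)$ and $O_\gamma=\ran f_\gamma$. Then
\begin{equation}\label{e:old}
O_\gamma\cap S^p=\ran f^p_\gamma\text{ for }\gamma\in\supp(p),\text{ and likewise for }q.
\end{equation}
Let $E$ consist of the exclusions ``$u\notin\ran f_\gamma$'', where $\gamma\in\Gamma$, $u\notin O_\gamma$, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
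\item $u\in S$;
\item $u\in B_\gamma\cap B_\zeta$ for some $\zeta\in\Gamma\setminus\{\gamma\}$;
\item $u\in I_\gamma(a)$ and $u<f_\gamma(a)$ for some $a\in\dom f_\gamma$.
\end{enumerate}
$E$ is small, and by (\ref{e:old}) it contains the exclusions of $p$ and $q$.

As in \cite[\S4]{MS}, we amalgamate by induction along $\lambda$. We treat the points $v\in S$ in increasing order, building an increasing sequence of conditions. On arriving at $v$ we have a condition $r$ such that
\[ (p\cup q\cup E)\rstr v\ \subseteq\ r\ =\ r\rstr v. \]
Between steps, and after all of them, we take the union so far and add the exclusions from $E$ of the intervening heights. So it is enough to describe the step at $v$. Let $\Gamma_v=\{\gamma\in\Gamma:v\in O_\gamma\}$, and for $\gamma\in\Gamma_v$ write $v=f_\gamma(a_\gamma)$.

\medskip
\noindent\emph{Deciding.}
We first extend $r$, keeping all heights below $v$, so that it decides $\dot G_\gamma$ on $\dom f^r_\gamma\cup\{a_\gamma\}$ for every $\gamma\in\Gamma_v$. For a single $\gamma$, note that $\dom f^r_\gamma\subseteq a_\gamma$ by (iii). Extend $r$ to make the decisions without adding statements of index $\ge\gamma$, and then restrict to heights below $v$. The decisions survive by \ref{d:P}(c). If $\Gamma_v$ is finite, do this for its members in decreasing order. Otherwise $\kappa>\aleph_0$, and we run through $\Gamma_v$ repeatedly, $\omega$ times, taking unions at limits.

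\medskip
\noindent\emph{The charts.}
For $\gamma\in\Gamma_v$ let $R_\gamma=\ran f^r_\gamma\cup\{v\}$, with the structure transferred from the decided part of $\dot G_\gamma$. By (i) and (ii),
\begin{equation}\label{e:private}
R_\gamma\cap S=O_\gamma\cap(v+1),\qquad R_\gamma\cap R_\zeta\subseteq O_\gamma\cap O_\zeta\quad(\gamma\ne\zeta).
\end{equation}
The \emph{charts at $v$} are these $R_\gamma$, together with whichever of $S^p\cap(v+1)$ and $S^q\cap(v+1)$ contain $v$. Each chart carries a structure in $\cK$ which agrees with $r$ below $v$.

Any two charts agree on their intersection. For those of $p$ and $q$ this was arranged. Consider $R_\gamma$ and the chart of $p$; the case of $q$ is symmetric. If $\gamma\in\supp(p)$, the intersection is $\ran f^p_\gamma\cap(v+1)$. The decisions which $p$ makes for these points belong to $p\rstr v\subseteq r$, so the structures agree. If $\gamma\notin\supp(p)$, the intersection lies in $O_\gamma\subseteq S^q$, where both charts agree with $q$. Finally, $O_\gamma\cap O_\zeta$ lies in $S^p$ or in $S^q$. This is clear if one of $\gamma,\zeta$ belongs to only one support, and otherwise follows from (\ref{e:ad}). So $R_\gamma$ and $R_\zeta$ agree by the previous cases.

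Extend the structure on $S^r$ to $S^r\cup\{v\}$ by declaring that a tuple containing $v$ satisfies a relation iff it lies in a chart and satisfies it there. Each chart is then an induced substructure.

\medskip
\noindent\emph{The new structure is in $\cK$.}
Otherwise it contains a copy of some $D\in\cF$, which we identify with its image. Necessarily $v\in D$. It suffices to show that $D$ lies in a single chart. This is clear if $D\subseteq S^p$ or $D\subseteq S^q$. Two cases remain.

Suppose some $u\in D$ is not in $S$. For every $w\in D$, the points $u,v,w$ occur in a related tuple, and so lie in a chart. By (\ref{e:private}), only one chart contains $u$. That chart contains $D$.

Suppose instead that $D\subseteq S$, with $x\in D\setminus S^q$ and $y\in D\setminus S^p$. For every $w\in D$, the points $x,y,w$ occur in a related tuple of $D$. This tuple was declared related at the step for its largest entry, so it lies in a chart at that step. The chart is not that of $p$ or $q$. Hence $x,y,w\in O_\gamma$ for some $\gamma$, which must belong to both supports. There is at most one such $\gamma$ with $x\in O_\gamma$, by (\ref{e:ad}) for $q$. So $\gamma$ does not depend on $w$. Thus $D\subseteq O_\gamma\cap(v+1)$, $\gamma\in\Gamma_v$, and $D\subseteq R_\gamma$.

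\medskip
Now add to $r$ the statements describing the new structure, the statements ``$f_\gamma(a_\gamma)=v$'' for $\gamma\in\Gamma_v$, and the exclusions in $E$ of height $v$. The result is a condition including $(p\cup q\cup E)\rstr(v+1)$. As $S$ is small, the induction ends with a condition including $p\cup q$.
\end{proof}

\begin{concl}\label{c:univ}
In Context $\ref{c:force}$, some ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing of size $\theta$ gives $\cK$ a universal member in $\lambda$.
\end{concl}

\begin{proof}
We have $|\bP_\theta|=\theta=\theta^\lambda$. By the chain condition, every structure on $\lambda$ in the extension has a nice $\bP_\gamma$-name for some $\gamma<\theta$. So by the usual bookkeeping we can arrange that every member of $\cK$ with universe $\lambda$ is the value of some $\dot G_\gamma$. The union of the structures in the generic filter belongs to $\cK$. By \ref{o:basic}(4), the union of the functions $f^p_\gamma$ embeds the value of $\dot G_\gamma$ into it.
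\end{proof}

\section{The main theorems}\label{s:main}

\begin{theorem}\label{t:zfc}
Let $(\lambda,\nu,\kappa)$ be spread.
\begin{enumerate}
\item If $T$ has the disjointness property and $|T|\le\lambda$, then $\univ(\lambda,T)\ge2^\kappa$.
\item If $\cK=\Forb(\cF)$ is a free class and some member of $\cF$ is not $3$-linked, then $\univ(\lambda,\cK)\ge2^\kappa$, even with copies in place of embeddings.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{t:comb} with Claims \ref{c:theory} and \ref{c:class}.
\end{proof}

\begin{concl}\label{c:triangle}
Let $(\lambda,\nu,\kappa)$ be spread and $3\le n<\omega$. Given fewer than $2^\kappa$ $K_n$-free graphs of size $\lambda$, there is a $K_n$-free graph of size $\lambda$ which is not isomorphic to a subgraph of any of them. In particular, if $3\le m<\omega$ and $\aleph_m<2^{\aleph_0}$, there is no universal $K_n$-free graph in $\aleph_m$.
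\end{concl}

\begin{theorem}\label{t:sop}
Assume GCH, and let $\kappa,\lambda,\theta$ be regular with $\kappa^+<\lambda<\theta$. Let $\cK=\Forb(\cF)$ be a free class with every member of $\cF$ $3$-linked, for example the class of all graphs. There is a cofinality preserving extension in which:
\begin{enumerate}[label=(\alph*)]
\item $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\theta$;
\item $\cK$ has a universal member in $\lambda$;
\item $\univ(\lambda,T)\ge\theta$ for every complete $T$ of size at most $\lambda$ with $SOP_2$, and so for every such $T$ with $SOP_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma=\kappa^+$. Apply Fact \ref{f:baum} to obtain sets $B'_\gamma\in[\lambda]^\lambda$, for $\gamma<\theta$, with pairwise intersections of size $\le\kappa$. Then apply Observation \ref{o:thick}, and call the resulting model $W$. No $\kappa$-sequences were added. So $W$ satisfies $\kappa^{<\kappa}=\kappa$, $2^\kappa=\sigma$ and $\lambda^\kappa=\lambda$. It also satisfies $\theta^\lambda=\theta$, and has a thick set of size $\kappa^{++}\le\lambda$.

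Next we thin out the $B'_\gamma$, again following Baumgartner. A condition is a function $p$ with $\dom(p)\in[\theta]^{<\kappa}$ and $p(\gamma)\in[B'_\gamma]^{<\kappa}$. An extension may enlarge the domain and the values, but must preserve $p(\gamma)\cap p(\zeta)$ for distinct $\gamma,\zeta\in\dom(p)$. This forcing is ${<}\kappa$-closed and has size $\theta$.

It is also $\kappa^+$-c.c. Given $\kappa^+$ conditions, assume that their domains form a $\Delta$-system with root $d$, and that the sets $\bigcup\ran(p)$ form one with root $e$. The set
\[ e^*=e\cup\bigcup\{B'_\gamma\cap B'_\zeta:\gamma\ne\zeta\text{ in }d\} \]
has size $\le\kappa$. So two of the conditions satisfy $p(\gamma)\cap e^*=q(\gamma)\cap e^*$ for all $\gamma\in d$. Their coordinatewise union extends both.

The generic sets $B_\gamma$ have pairwise intersections of size $<\kappa$, and by density they are unbounded in $\lambda$. Thus Context \ref{c:force} holds, and we force as in \ref{c:univ} to obtain (b).

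The final model is an extension of $W$ by a ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing. Hence $\kappa^{<\kappa}=\kappa$, and counting nice names gives $2^\kappa\le\theta$. Choosing a subset of size $\kappa$ from each $B_\gamma$ gives $\theta$ distinct sets. Each is covered by one of the $\lambda$ members of $[\lambda]^\kappa\cap W$, so $2^\kappa\ge\theta$. This proves (a). Context \ref{c:inner} now holds, and Lemma \ref{l:tree} gives (c).
\end{proof}

\begin{theorem}[Dichotomy for free classes]\label{t:dichotomy}
Let $\cK=\Forb(\cF)$ be a free class.
\begin{enumerate}
\item If some member of $\cF$ is not $3$-linked, then $\univ(\lambda,\cK)\ge2^\kappa$ for every spread $(\lambda,\nu,\kappa)$.
\item Otherwise, assuming GCH, for any regular $\kappa$ and $\lambda>\kappa^+$ there is a cofinality preserving extension in which $\kappa=\kappa^{<\kappa}<\lambda<2^\kappa$ and $\univ(\lambda,\cK)=1$.
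\end{enumerate}
In particular, $\cK$ can have a universal member in $\aleph_3<2^{\aleph_0}$ if and only if all its constraints are $3$-linked.
\end{theorem}

\begin{proof}
By Theorems \ref{t:zfc}(2) and \ref{t:sop}.
\end{proof}

\begin{disc}\label{disc:rest}
At a regular $\lambda$ belonging to a spread triple, what remains of Shelah's question concerns theories with $SOP_3$ which have none of $SOP_4$, the olive property and the disjointness property. We know of no such theory. Bailetti \cite{Bai2} conjectures that every theory with $SOP_3$ has the strict order property or $PM^{(2)}$. If so, Theorem \ref{t:zfc} and \cite{KS} answer the question positively in ZFC at these cardinals, for all countable theories.
\end{disc}

\section{Some further questions}\label{s:q}

The first question is about the cardinals which Theorem \ref{t:zfc} leaves out. By Theorem \ref{t:sop}, forcing a universal graph in them need not produce a universal triangle-free graph.

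\begin{qst}
Is it consistent that $\aleph_2<2^{\aleph_0}$ and there is a universal triangle-free graph in $\aleph_2$? Can clause $\ref{d:spread}(b)$ be omitted for regular $\lambda$?
\end{qst}

The second asks for less than Bailetti's conjecture, but would have the same consequence for universality.

\begin{qst}
Does every theory with $SOP_3$ and without $SOP_4$ have the disjointness property?
\end{qst}

Finally, the amalgamation in Lemma \ref{l:cc} relies on being able to leave tuples unrelated. A general simple theory gives no such freedom.

\begin{qst}
Can every simple theory of size $<\kappa$ have a universal model in a cardinal $\lambda$ with $\kappa^{+3}\le\lambda<2^\kappa$? Can every such theory without $SOP_3$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{Bai1} M. Bailetti, ``A walk on the wild side: notions of maximality in first-order theories.'' Preprint, 2024.

\bibitem{Bai2} M. Bailetti, ``Toward a new dichotomy in NSOP theories.'' arXiv:2611.36324.

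\bibitem{Ba} J. Baumgartner, ``Almost-disjoint sets, the dense set problem and the partition calculus.'' Ann. Math. Logic 9 (1976), 401--439.

\bibitem{Ch} A. Chernikov, ``$SOP_2=SOP_3$.'' arXiv:2608.13291.

\bibitem{Co} G. Conant, ``An axiomatic approach to free amalgamation.'' J. Symbolic Logic 82 (2017), 648--671.

\bibitem{Dz} M. D\v zamonja, ``Club guessing and the universal models.'' Notre Dame J. Formal Logic 46 (2005). arXiv:math/0608330.

\bibitem{DS} M. D\v zamonja and S. Shelah, ``On the existence of universal models.'' Arch. Math. Logic 43 (2004), 901--936.

\bibitem{DS2} M. D\v zamonja and S. Shelah, ``On $\triangleleft^*$-maximality.'' Ann. Pure Appl. Logic 125 (2004), 119--158.

\bibitem{Ha} A. Hajnal, ``Proof of a conjecture of S. Ruziewicz.'' Fund. Math. 50 (1961), 123--128.

\bibitem{Ko} M. Kojman, ``On universal graphs without cliques or without large bipartite graphs.'' arXiv:math/9507211.

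\bibitem{KS} M. Kojman and S. Shelah, ``Nonexistence of universal orders in many cardinals.'' J. Symbolic Logic 57 (1992), 875--891.

\bibitem{MS} M. Malliaris and S. Shelah, ``Existence of optimal ultrafilters and the fundamental complexity of simple theories.'' Adv. Math. 290 (2016), 614--681. arXiv:1404.2919.

\bibitem{MS2} M. Malliaris and S. Shelah, ``Keisler's order has infinitely many classes.'' Israel J. Math. 224 (2018), 189--230.

\bibitem{Me} A. Mekler, ``Universal structures in power $\aleph_1$.'' J. Symbolic Logic 55 (1990), 466--477.

\bibitem{Sh175a} S. Shelah, ``Universal graphs without instances of CH: revisited.'' Israel J. Math. 70 (1990), 69--81.

\bibitem{Sh457} S. Shelah, ``The universality spectrum: consistency for more classes.'' In \emph{Combinatorics, Paul Erd\H os is Eighty}, vol. 1, 1993. arXiv:math/9412229.

\bibitem{Sh500} S. Shelah, ``Toward classifying unstable theories.'' Ann. Pure Appl. Logic 80 (1996), 229--255.

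\bibitem{Sh1029} S. Shelah, ``No universal group in a cardinal.'' Forum Math. 28 (2016). Questions are numbered as in the 2024 version of arXiv:1311.4997.

\bibitem{Sh1164} S. Shelah, ``Universality: new criterion for non-existence.'' arXiv:2108.06727.

\end{thebibliography}
\end{document}
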